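\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}

\begin{document}
\title{Half Giroux torsion on links of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much half Giroux torsion a symplectically fillable contact structure can have on a rational homology sphere which is the link of a normal surface singularity. The maximal number of disjoint layers equals the top degree of the lattice cohomology. The upper bound comes from a Floer-theoretic constraint on the twisting numbers of links of fibres, and it is attained by structures built from minimally elliptic cycles. As an application, whenever the higher lattice cohomology is non-zero, the link carries a fillable structure which is not homotopic to any structure induced by a Stein structure on a resolution.
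\end{abstract}

\maketitle

\section{Introduction}
A contact $3$-manifold with Giroux torsion has no strong symplectic filling \cite{Gay}, and its Heegaard Floer contact invariant vanishes \cite{GHV}. A layer in which the contact planes make only half a turn behaves differently. Ghiggini conjectured that such a layer still kills the contact invariant if it is separating. Min and Varvarezos \cite{MV} found counterexamples and asked whether these layers at least obstruct fillability, and Cavallo and Matkovi\v c \cite{CM2} have recently shown that they do not. What remains is to decide, for a given manifold, how much half torsion a fillable structure can carry. In this paper we solve this problem for all rational homology spheres which are links of normal surface singularities.

The answer was known for Seifert fibred links. By \cite{CM1}, every fillable structure on such a link is negative-twisting, so it has no half torsion, and it comes from the minimal resolution. Beyond the star-shaped case there are upper bounds for the number of tight structures with half torsion on some plumbings \cite{SS}, and there are surgery diagrams for the canonical structure \cite{BO}. As noted in \cite{BO}, no classification of the fillable structures is available.

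Our starting point is the method of \cite{CM1}, where the twisting number of a fibre is controlled in two ways: by lattice cohomology in degree zero, and by an integer equation due to Ghiggini \cite{Gh2} and Massot \cite{Massot}. We extend the first to links of fibres, which brings in all the higher degrees. We then consider the second on a general tree and with the opposite sign. Its solutions are Laufer's minimally elliptic cycles, and they produce fillings. The two bounds obtained in this way coincide.

\subsection*{Notation and conventions}
A plumbing tree $G$ has a sphere $E_v$ for each vertex $v$, with weight $e_v$ and valence $n_v$. Its boundary $Y_G$ is the union of trivial circle bundles $M_v\to\Sigma_v$, where $\Sigma_v$ is a sphere with $n_v$ holes, and of one \emph{edge region} $T^2\times I$ for each edge. The region of the edge $vw$ has coordinates $(t,\theta_v,\theta_w)$, where $t$ increases from $M_v$ to $M_w$ and the angles lie in $\R/2\pi\Z$. It is oriented by $dt\wedge d\theta_v\wedge d\theta_w$, and the $\theta_v$-circle is the fibre $f_v$ of $M_v$. A section of $M_v$ has boundary
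\begin{equation}\label{eq:section}
-e_vf_v-\sum_{w\sim v}f_w\:,
\end{equation}
and the first term can be distributed among the boundary tori at will. We refer to \cite{Neumann} for plumbing calculus.

Throughout, $Y$ is a rational homology sphere which is the oriented link of a normal surface singularity. Thus $Y=Y_\Gamma$, where the graph $\Gamma$ of any good resolution is a negative-definite tree. We write $\F=\Z/2\Z$, and we let $\delta(Y)$ be the largest $q$ for which the lattice cohomology $\HH^q(\Gamma;\F)$ is non-zero in some $\Spin^c$-structure. This number depends only on $Y$ \cite{N1}.

On $Y$ weak and strong fillability coincide \cite{OO}, and they imply that the contact invariant $c^+(\xi)\in HF^+(-Y)$ is non-zero \cite{OS1,Gh1}. The \emph{twisting number} of a Legendrian fibre is its contact framing minus its fibration framing. We call $\xi$ \emph{negative-twisting} if this number is negative for all Legendrian realisations of all fibres, in every good resolution. A \emph{half Giroux torsion layer} is an embedded copy of $(T^2\times[0,\pi],\ker(\cos t\,dx-\sin t\,dy))$.

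\subsection*{The maximal amount of half Giroux torsion}
Our main result is the following.

\begin{teo}\label{teo:main}
The maximal number of pairwise disjoint half Giroux torsion layers in a symplectically fillable contact structure on $Y$ is $\delta(Y)$. Furthermore, every contact structure on $Y$ with more than $\delta(Y)$ disjoint layers has vanishing invariant $c^+$.
\end{teo}

Zemke proved that lattice homology computes Heegaard Floer homology, and asked whether the lattice grading has an intrinsic topological meaning \cite[Section 1]{Zemke}. Theorem \ref{teo:main} provides one for the length of this grading. For Seifert fibred links one has $\delta=0$, and we recover the obstruction from \cite{CM1}. The fillable structures with half torsion in \cite{CM2} live on Seifert fibred spaces which are not negative-definite, and we know of no earlier example on a rational homology sphere link. There is no uniform bound: $(-1)$-surgery on the connected sum of $r$ right-handed trefoils has $\delta=r-1$, see Subsection \ref{sub:example}.

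\subsection*{A bound for the twisting numbers of links of fibres}
The vanishing statement is proved together with the next theorem. For $k=1$ and a star-shaped graph, it is the bound of \cite{CM1}.

\begin{teo}\label{teo:twisting}
Let $u_1,\dots,u_k$ be pairwise non-adjacent vertices in a good resolution graph of $Y$, with $k>\delta(Y)$. If $c^+(\xi)\neq0$, then every Legendrian realisation of the link $f_{u_1}\cup\dots\cup f_{u_k}$ has a component with negative twisting number.
\end{teo}

The proof in \cite{CM1} uses Hedden's $\tau$-Bennequin inequality. We use Legendrian surgery instead. Fibres with twisting zero allow us to raise weights arbitrarily, and this moves the lattice homology into high degrees.

\subsection*{Fillable structures which do not come from a resolution}
The structures realising the bound are explicit.

\begin{teo}\label{teo:existence}
For $1\leq k\leq\delta(Y)$ there is a strongly fillable contact structure $\xi_k$ on $Y$ with $k$ disjoint half Giroux torsion layers, all of whose symplectic fillings $W$ satisfy $b_1(W)+b_2^+(W)\equiv k\pmod 2$. When $k$ is odd, $\xi_k$ is not homotopic, as a plane field, to any structure induced by a Stein structure on a resolution.
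\end{teo}

Hence the description of fillable structures in \cite{CM1} fails on every link with $\delta>0$. Recall that a graph is \emph{almost-rational} if it becomes rational after lowering at most one weight.

\begin{cor}\label{cor:equivalence}
The following conditions on $Y$ are equivalent:
\begin{enumerate}
\item $\delta(Y)=0$;
\item no fillable structure on $Y$ contains half Giroux torsion;
\item every fillable structure on $Y$ is negative-twisting;
\item some good resolution graph of $Y$ is almost-rational.
\end{enumerate}
\end{cor}

The fillings come from the Eliashberg--Thurston symplectic form on $Y\times I$ \cite{ET}. The negative structure which it requires is assembled from Legendrian fibrations \cite{Giroux,Gh2,Massot}, in a way that recalls the gluing of geodesic flows in \cite{HT}. Related constructions are the taut foliations on graph manifolds in \cite{BC,N3}, and the contact forms on plumbings in \cite{LM}. We do not classify the fillable structures when $\delta>0$, and we do not decide whether the $\xi_k$ are Stein fillable.

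\section{The lattice complex and the elliptic cycles}
\subsection{Lattice homology of plumbing trees}
Let $G$ be a plumbing tree whose intersection form is non-degenerate, but not necessarily definite. For a characteristic vector $K$ we set $\chi_K(x)=-\frac12(x\cdot x+K\cdot x)$ on the lattice $\Z^G$ spanned by the $E_v$. Let $S_n(G,K)\subset\R^G$ be the union of the unit cubes all of whose vertices satisfy $\chi_K\leq n$. We write
\[\HH_q(G)=\prod_{[K]}\prod_{n\in\Z}H_q^{\mathrm{lf}}(S_n(G,K);\F)\:,\]
where $[K]$ runs over $\Spin^c(Y_G)$ and $H^{\mathrm{lf}}$ is cubical homology with infinite chains. This is the lattice homology of \cite{OSS}: their generator $U^j\square$ corresponds to the cube $\square$ of $S_n$, for $n=j+\max_\square\chi_K$. If $G$ is negative-definite then $S_n$ is compact, and $\HH_q(G)$ is dual to $\HH^q(G;\F)$. We need two known results.

\begin{teo}[Manolescu-Ozsv\'ath, Ozsv\'ath-Stipsicz-Szab\'o]\label{teo:filtration}
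Let $G\subset G^+$ be non-degenerate plumbing trees, and $W$ the $2$-handle cobordism from $Y_G$ to $Y_{G^+}$. The $U$-completed groups $HF^-(Y_G)$ and $HF^-(Y_{G^+})$ have finite filtrations $0=\mathcal F_{-1}\subset\mathcal F_0\subset\cdots$ such that $\mathcal F_q/\mathcal F_{q-1}$ is a subquotient of $\HH_q(G)$ and of $\HH_q(G^+)$ respectively. Every map $F^-_{W,\mathfrak t}$ sends $\mathcal F_q$ to $\mathcal F_q$.
\end{teo}
\begin{proof}
The link surgery complex \cite{MO} of the framed link given by a tree is a hypercube, filtered by the number of components which have not been erased. By \cite[Theorem 1.1 and Proposition 4.4]{OSS}, the second page of the associated spectral sequence is lattice homology, for any tree. By \cite[Section 14]{MO}, the face in which all components of $G^+\setminus G$ are erased splits into copies of the surgery complex of $G$, and their inclusions induce the maps $F^-_{W,\mathfrak t}$. These inclusions respect the filtration.
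\end{proof}

\begin{teo}[N\'emethi {\cite[Theorem 6.2.1]{N2}}]\label{teo:nemethi}
If $\Gamma$ becomes rational after lowering the weights of $\nu$ vertices, then $\delta(Y_\Gamma)\leq\max\{\nu-1,0\}$.
\end{teo}

Part (a) of the next lemma is due to N\'emethi \cite{N1} for definite graphs. We include a proof because our graphs will be indefinite.

\begin{lemma}\label{lemma:lattice}
Let $G$ be a non-degenerate plumbing tree.
\begin{enumerate}
\item[(a)] If $\overline G$ is obtained by blowing down a $(-1)$-vertex of valence one or two, then $\HH_q(G)\cong\HH_q(\overline G)$.
\item[(b)] If $\overline G$ is obtained by deleting a $0$-vertex of valence two and merging its neighbours $a,b$ into a vertex of weight $e_a+e_b$, then $\HH_{q+1}(G)\cong\HH_q(\overline G)$.
\item[(c)] If $G$ has $m$ pairwise non-adjacent vertices $u$ with $e_u\geq\max\{n_u,1\}$, then $\HH_q(G)=0$ for $q<m$.
\end{enumerate}
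\end{lemma}
\begin{proof}
Fix $K$ and $n$, and write $\chi$ and $S$. In each case we forget some coordinates and filter $S$ by the dimension of the cubes $\square$ in the remaining ones. The first page of the spectral sequence is the product of the homologies of the fibres $F_\square=\{p:\square\times\{p\}\subset S\}$. A compact interval contributes $\F$ in degree zero, a line contributes $\F$ in degree one, and a half-line contributes nothing.

(a) Forget the coordinate $l$ of the $(-1)$-vertex. Let $a,b$ be its neighbours, putting $y_b=0$ if there is only one. Completing the square gives
\[\chi(y,l)=\overline\chi(y)+\tfrac12(l-\sigma)(l-\sigma-1)\:,\qquad\sigma=y_a+y_b+c\:,\]
where $c\in\Z$ and $\overline\chi$ is a weight function of $\overline G$. So $F_\square$ is a compact interval, and it is empty unless $\square\subset\overline S$.

Suppose that $\square\subset\overline S$. If $\sigma$ takes only the values $j,j+1$ on the vertices of $\square$, then $j+1\in F_\square$. Otherwise it takes three values $j-1,j,j+1$. Let $m_{00},m_{01},m_{10},m_{11}$ be the maxima of $\overline\chi$ on the four faces where $y_a$ and $y_b$ are constant. Since $G$ is a tree, $\overline\chi+y_ay_b$ is a function of the coordinates on the side of $a$ plus a function of those on the side of $b$. Hence $m_{00}+m_{11}=m_{01}+m_{10}-1<2n$. If $m_{11}<n$ then $j\in F_\square$, and if $m_{00}<n$ then $j+1\in F_\square$. The first page is therefore the chain complex of $\overline S$.

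(b) Forget the coordinate $l$ of the $0$-vertex. After changing signs and translating coordinates,
\[\chi=A(x_a,y')+B(x_b,y'')+l(x_a-x_b)\:,\qquad\overline\chi=A(x,y')+B(x,y'')\:.\]
If $x_a-x_b$ is non-constant or non-zero on a cube, and does not change sign there, then the fibre is a half-line or is empty. So $S$ has the homology of its part over the union of the squares $[j,j+1]^2$ in the $(x_a,x_b)$-plane.

Let $Q$ denote a cube in the coordinates $y',y''$. To a cell over $Q\times\{(j,j)\}$ we assign the cube $Q\times\{j\}$ of $\R^{\overline G}$. To any other cell over $Q\times[j,j+1]^2$ we assign $Q\times[j,j+1]$. Filter by the dimension of the assigned cube.

The cube $Q\times\{j\}$ contributes one generator if it lies in $\overline S$, since the fibre is then a line, and nothing otherwise. For $Q\times[j,j+1]$ only the open square can contribute. Let $A_i,B_i$ be the maxima of $A(j+i,\cdot)$ and $B(j+i,\cdot)$ on $Q$. The fibre is non-empty exactly when $A_0+B_0\leq n$, $A_1+B_1\leq n$, and some integer $l$ satisfies $A_1+B_0+l\leq n$ and $A_0+B_1-l\leq n$. The first two conditions say that the cube lies in $\overline S$, and they imply the third. The generator is then
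\[Q\times\big([j,j+1]^2\times\{l\}+P_+\times(-\infty,l]+P_-\times[l,\infty)\big)\:,\]
where $P_\pm$ is the edge path from $(j,j)$ to $(j+1,j+1)$ through the corner with $x_a-x_b=\pm1$. Its boundary is the sum of the generators of the faces. So the first page is the chain complex of $\overline S$, with degrees raised by one.

(c) Forget the $m$ coordinates $x_u$. At a vertex of $\square$, the function $\chi$ is a sum of concave quadratic functions of the separate $x_u$. As the vertex varies, the maximum point of the $u$-th function moves in an interval of length at most $n_u/e_u\leq1$. So there is an integer $j_u$ such that, for all vertices of $\square$, the function is non-decreasing on the integers $x_u\leq j_u$ and non-increasing on the integers $x_u\geq j_u+1$. The part of $F_\square$ where $x_u\notin(j_u,j_u+1)$ is then fibred by half-lines in the $x_u$-direction, hence acyclic. Discarding these parts for each $u$ in turn leaves at most one cell, of dimension $m$.
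\end{proof}

\subsection{Elliptic cycles and their cores}
Now let $\Gamma$ be a good resolution graph. Let $K$ be its canonical class, so that $K\cdot E_v=-e_v-2$, and put $\chi=\chi_K$. By Artin's criterion \cite{Artin}, $\Gamma$ is rational if and only if $\chi(Z)\geq1$ for all cycles $Z=\sum Z_vE_v>0$. Only finitely many cycles have $\chi\leq0$.

We call $Z>0$ \emph{elliptic} if it is minimal among the positive cycles with $\chi\leq0$; these are the minimally elliptic cycles of Laufer \cite{Laufer}. The \emph{core} of $Z$ is $C=\{v:Z_v\geq2\}$. We put $q_v=Z_v-1$ for every vertex of $\Gamma$.

\begin{lemma}\label{lemma:core}
The core $C$ is a subtree containing a vertex of valence at least three, and
\begin{equation}\label{eq:core}
e_vq_v+\sum_{w\sim v}q_w=2-n_v\qquad\text{for every }v\in C\:.
\end{equation}
If $v\in C$ has a neighbour $w$ with $q_w=0$, then $q_v=1$.
\end{lemma}
\begin{proof}
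Put $k_v=(K+Z)\cdot E_v$. A positive cycle with $\sum Z_v\leq2$ has $\chi\geq1$, so $\sum Z_v\geq3$. For $v$ in the support of $Z$, minimality gives $1\leq\chi(Z-E_v)=\chi(Z)+1+k_v$, that is $k_v\geq-\chi(Z)\geq0$. Hence $-\chi(Z)=\frac12\sum Z_vk_v\geq-\frac32\chi(Z)$. It follows that $\chi(Z)=0$ and that $k_v=0$ on the support, which is Equation \eqref{eq:core}.

The support is connected by minimality. If $Z_w=1$, then $k_w=0$ says that the coefficients of the neighbours of $w$ add up to two. If two of them were equal to one, we could continue to an infinite path of such vertices. So $w$ is a leaf of the support, attached to a vertex with coefficient two. This proves the last claim and shows that $C$ is a subtree.

Finally, if $n_v\leq2$ on $C$, then by Equation \eqref{eq:core} the cycle $\sum_{v\in C}q_vE_v$ meets each of its components non-negatively. This contradicts negative-definiteness.
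\end{proof}

For comparison, a positive contact structure with twisting numbers $-q_v$ leads to Equation \eqref{eq:core} with $n_v-2$ on the right, see \cite[Proposition 4.1]{CM1}. This is why elliptic cycles will give negative contact structures.

\begin{defin}
Consider elliptic cycles with pairwise disjoint cores. A \emph{neighbour} of a core is a vertex outside it and adjacent to it. The family of cores is \emph{spaced} if each cycle has coefficient one at all neighbours of its core, and no edge joins two vertices which are both neighbours of cores in the family.
\end{defin}

In particular, the cores in a spaced family are not adjacent to each other.

\begin{prop}\label{prop:spaced}
There are a good resolution graph $\Gamma$ of $Y$ and an integer $\nu\geq0$ such that $\Gamma$ has a spaced family of $\nu$ cores, and $\Gamma$ becomes rational after lowering the weights of $\nu$ vertices.
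\end{prop}
\begin{proof}
Fix a good resolution graph $\Gamma_0$, with weights $e^0_v$, and consider the graphs $\Gamma$ obtained from it by blowing up edges. An edge $ab$ becomes a chain. The fibres of this chain are primitive non-negative combinations of $f_a$ and $f_b$, ordered by slope, and every such combination appears for some $\Gamma$.

Let $Z$ be an elliptic cycle on $\Gamma$ whose core $C$ contains a vertex $a$ of $\Gamma_0$. For each edge $ab_i$ of $\Gamma_0$, let $\psi_i$ be the linear function on the first homology of its torus which agrees with $q$ at $a$ and at the next vertex of the chain. Three consecutive fibres satisfy $f_{c'}+e_cf_c+f_{c''}=0$. By Equation \eqref{eq:core}, $\psi_i$ then agrees with $q$ along the chain, up to and including the first vertex outside $C$. Thus $\psi_i(f_{b_i})=q_{b_i}$ if $b_i\in C$, and $\psi_i(f_{b_i})\leq0$ otherwise. Equation \eqref{eq:core} at $a$ becomes
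\begin{equation}\label{eq:psi}
e^0_aq_a+\sum_i\psi_i(f_{b_i})=2-n_a\:.
\end{equation}

We claim that only finitely many functions $\psi_i$ arise as $\Gamma$ and $Z$ vary. Let $D$ be the restriction of $Z$ to $\Gamma_0$. Then $Z$ is the pull-back of $D$ plus $\sum m_jF_j$, where the $F_j$ are the total transforms of the exceptional curves, and $\chi(Z)=\chi(D)+\frac12\sum m_j(m_j+1)$. So $\chi(D)\leq0$, and $D$ lies in a finite set. Hence $q_a$ is bounded and the $\psi_i(f_{b_i})$ are bounded above. Equation \eqref{eq:psi} bounds them below, which proves the claim.

When $b_i\notin C$, the kernel of $\psi_i$ is spanned by the fibre of a vertex in some blow-up. Choose a blow-up $\Gamma_1$ containing all these finitely many vertices, and let $\Gamma$ be obtained by blowing up every edge of $\Gamma_1$ once more.

Let $C$ be a core in $\Gamma$, and $w$ a neighbour adjacent to $v\in C$. By Lemma \ref{lemma:core}, $C$ contains a vertex of $\Gamma_0$. So it contains the end, on the side of $v$, of the chain through the edge $vw$. The corresponding function satisfies $\psi(f_v)>0\geq\psi(f_w)$, and its kernel is the fibre of a vertex of $\Gamma_1$. That vertex must be $w$, so $q_w=0$ and $w\in\Gamma_1$. No two vertices of $\Gamma_1$ are adjacent in $\Gamma$. Hence every family of disjoint cores in $\Gamma$ is spaced.

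Now root the tree. Choose a core whose top vertex is farthest from the root, mark that vertex, and discard all cores containing it; these include all cores meeting the chosen one. Repeating, we get $\nu$ disjoint cores and $\nu$ marked vertices which together meet every core. Lowering $e_u$ by $N$ adds $\frac N2Z_u(Z_u-1)$ to $\chi(Z)$. Each of the finitely many positive cycles with $\chi\leq0$ dominates an elliptic cycle, so it has coefficient at least two at a marked vertex. Lowering the marked weights enough therefore makes $\Gamma$ rational.
\end{proof}

\section{Legendrian fibres and the contact invariant}
Both vanishing results follow from one statement about an arbitrary plumbing description of $Y$.

\begin{prop}\label{prop:vanishing}
Let $Y=Y_G$, and let $U\sqcup U'$ be a set of $m$ pairwise non-adjacent vertices of $G$, with $e_u\geq\max\{n_u,1\}$ for $u\in U'$. Suppose that $\HH_q(G)=0$ for $q\geq m$. If the link of fibres over $U$ has a Legendrian realisation in $(Y,\xi)$ with all twisting numbers zero, then $c^+(\xi)=0$.
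\end{prop}
\begin{proof}
Take $N$ Legendrian push-offs of each component; they are parallel fibres. Legendrian surgery on all of them gives a contact manifold $(Y_{G^+},\xi^+)$, where $G^+$ is obtained by attaching $N$ leaves of weight $-1$ to every vertex of $U$. Blowing down these leaves raises the weights on $U$ by $N$. The determinant of the resulting graph is a polynomial in $N$ which is non-zero at $N=0$. So for large $N$ the graph $G^+$ is non-degenerate, and Lemma \ref{lemma:lattice}(a) and (c) give $\HH_q(G^+)=0$ for $q<m$.

In Theorem \ref{teo:filtration} we thus have $\mathcal F_{m-1}=HF^-(Y)$ in the source and $\mathcal F_{m-1}=0$ in the target. So all the maps $F^-_{W,\mathfrak t}$ vanish. Their duals are the maps $HF^+(-Y_{G^+})\to HF^+(-Y)$ induced by $W$ turned upside down \cite{OS2}. One of these sends $c^+(\xi^+)$ to $c^+(\xi)$, because $W$ is a Stein cobordism \cite{OS1,Gh1}.
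\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:twisting}]
If all the twisting numbers are non-negative, we stabilise until they are zero. Then we apply Proposition \ref{prop:vanishing} to $G=\Gamma$, with $U'=\emptyset$.
\end{proof}

Several layers may lie in the same Seifert piece, and fibres of $\Gamma$ cannot tell them apart. We separate them by passing to an indefinite graph.

\begin{prop}\label{prop:layers}
If $(Y,\xi)$ contains $k>\delta(Y)$ disjoint half Giroux torsion layers, then $c^+(\xi)=0$.
\end{prop}
\begin{proof}
We may assume that $\xi$ is tight. In a layer, every slope is realised by a Legendrian curve on one of the tori $T^2\times\{t\}$, with contact framing equal to the torus framing. So the tori are incompressible, since otherwise one of these curves would be an unknot with Thurston--Bennequin number zero. By the JSJ theory and the classification of incompressible surfaces in Seifert fibred spaces \cite{Jaco}, we can isotope the $k$ tori simultaneously so that they lie over disjoint circles in the surfaces $\Sigma_v$. Horizontal tori do not occur, because a Seifert fibred link has non-zero Euler number.

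Cut the surfaces $\Sigma_v$ along these circles. Take a vertex for each piece, and a $0$-vertex of valence two for each circle. This is a plumbing tree for $Y$, provided that the weights of the pieces of each $\Sigma_v$ add up to $e_v$; it is obtained by reversing the move in Lemma \ref{lemma:lattice}(b) $k$ times. Give very large weights to all but one of the pieces of each $\Sigma_v$, and let $U'$ be the set of these $k$ vertices. Let $U$ be the set of the $k$ vertices coming from the circles. Finally, blow up every edge once, and call the result $G$.

The $2k$ vertices of $U\sqcup U'$ are pairwise non-adjacent in $G$. By Lemma \ref{lemma:lattice}(a) and (b) we have $\HH_q(G)\cong\HH_{q-k}(\Gamma)$, which vanishes for $q\geq2k$ as $k>\delta(Y)$. The fibre over a vertex of $U$ is an essential curve on the corresponding torus, with the torus framing. The layers therefore contain a Legendrian realisation of the link of these fibres with all twisting numbers zero, and Proposition \ref{prop:vanishing} applies.
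\end{proof}

\section{Construction of the half-twisted structures}
\subsection{The positive structures}
By a \emph{connection form} on $M_v$ we mean an invariant $1$-form which takes the value one on the generator of the circle action, and which equals $d\theta_v+\rho(t)\,d\theta_w$ near each boundary torus. The boundary value $\rho_{vw}$ of $\rho$ is its \emph{slope}. The base is oriented by $d\theta_w\wedge dt$, and $\alpha\wedge d\alpha$ has the sign of the curvature. By Equation \eqref{eq:section} the total curvature is
\begin{equation}\label{eq:curvature}
-2\pi\Big(e_v+\sum_{w\sim v}\rho_{vw}\Big)\:,
\end{equation}
and this is the only constraint on the curvature form away from the boundary. On an edge region, $a(t)\,d\theta_v+b(t)\,d\theta_w$ is a positive contact form exactly when $(a,b)$ rotates clockwise.

The inverse of the intersection matrix of a connected negative-definite graph has negative entries. So there are $y_v>0$ with $e_vy_v+\sum_{w\sim v}y_w<0$ for all $v$. Fix numbers $\rho_{vw}$ slightly larger than $y_w/y_v$. Then \eqref{eq:curvature} is positive and $\rho_{vw}\rho_{wv}>1$.

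Let $S$ be a set of edges, and choose signs $\eps_v=\pm1$ which change exactly across the edges in $S$. We define a contact structure $\xi_S$ as follows. On $M_v$ we take $\eps_v$ times a connection form with positive curvature and slopes $\rho_{vw}$. On the edge $vw$ we let $(a,b)$ rotate clockwise from $\eps_v(1,\rho_{vw})$ to $\eps_w(\rho_{wv},1)$ through the least possible angle. This angle is less than $\pi/2$ if the edge is not in $S$, and more than $\pi$ if it is. Thus $\xi_S$ contains $|S|$ disjoint half Giroux torsion layers.

\begin{lemma}\label{lemma:parity}
If $W$ is an almost-complex $4$-manifold with boundary $Y$ whose complex tangencies are homotopic to $\xi_S$, then $b_1(W)+b_2^+(W)\equiv|S|\pmod2$.
\end{lemma}
\begin{proof}
Insert two consecutive $0$-vertices into each edge of $S$, and let $P$ be the resulting plumbing. The two neighbours of a $0$-vertex of valence two have opposite fibres. So $\partial P=Y$, with the oriented fibre over $v$ equal to $\eps_vf_v$. The intersection form of $P$ is that of $\Gamma$ plus $|S|$ hyperbolic summands, so $b_1(P)=0$ and $b_2^+(P)=|S|$.

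Plumbing holomorphic disc bundles gives $P$ a complex structure. Its complex tangencies, like $\xi_S$, are positively transverse to $\eps_vf_v$ on each $M_v$ and $T^2$-invariant on the thickened tori in between. Any two such plane fields are homotopic, because transversality is a convex condition and a $T^2$-invariant plane field is a path in the simply connected space $S^2$.

Hence Gompf's invariant $c_1^2-2\eu-3\sigma$ \cite{Gompf} is the same for $W$ and $P$, where $\eu$ is the Euler characteristic. The two $\Spin^c$-structures agree on $Y$, so the values of $c_1^2-\sigma$ agree modulo $8$. Therefore the values of $\eu+\sigma=1-2b_1+2b_2^+$ agree modulo $4$.
\end{proof}

\subsection{A transverse confoliation}
The next proposition is the main step towards fillability.

\begin{prop}\label{prop:pair}
Let $C_0,\dots,C_k$ be a spaced family of cores, and let $S$ consist of the $k$ edges along which the paths from $C_0$ enter $C_1,\dots,C_k$. There are a closed $2$-form $\Omega$ and $1$-forms $\alpha_\pm$ on $Y$ such that $\alpha_\pm\wedge\Omega>0$, the kernel of $\alpha_+$ is a contact structure isotopic to $\xi_S$, and $\alpha_-\wedge d\alpha_-\leq0$.
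\end{prop}
\begin{proof}
Root the tree in $C_0$, so that \emph{above} means closer to $C_0$. We call the upper ends of the edges in $S$ \emph{gates}; one gate may serve several cores. No gate lies in a core, and no two gates are adjacent. The \emph{special} edges of a gate are the edge above it and the edges of $S$ below it. An \emph{outer component} is a component of $\Gamma$ with the cores and gates removed. It has one neighbour above, which lies in a core or is a gate, and all its neighbours below are gates.

We write the formulas for $\eps_v=1$; where $\eps_v=-1$, all forms change sign. We glue $1$-forms up to positive factors. We write $\partial_v$ for $\partial/\partial\theta_v$ and $\mathrm{vol}=dt\wedge d\theta_v\wedge d\theta_w$.

\smallskip\noindent\emph{Step 1: the flow.} If $v$ is not a gate, then $\Omega$ on $M_v$ is the pull-back of an area form, equal to $d\theta_w\wedge dt$ near the boundary. On an edge region we take
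\[R=A(t)\partial_v+B(t)\partial_w\:,\qquad\eta=A\,d\theta_w-B\,d\theta_v\:,\qquad\Omega=\iota_R\mathrm{vol}=\eta\wedge dt\:.\]
This form is closed, and $\alpha\wedge\Omega=\alpha(R)\,\mathrm{vol}$. The pair $(A,B)$ is constant near the ends, and it is chosen as follows.
\begin{itemize}
\item On a non-special edge it moves from $(1,0)$ to $(0,1)$ in the first quadrant.
\item On the edge from $v$ down to a gate $w$ it moves linearly from $(1,0)$ to $(1,e_w)$.
\item On an edge of $S$, read from its core end $v$, it is constantly $(1,0)$.
\end{itemize}
Outside the gates we shall take $\alpha_-=\gamma+\tau\alpha_0$, with $\gamma(R)=0$, $\alpha_0(R)>0$ and $\tau>0$ small. Then $\alpha_-\wedge\Omega>0$ automatically. On a compact set where $\gamma\wedge d\gamma<0$, any choice of $\alpha_0$ gives $\alpha_-\wedge d\alpha_-<0$ for small $\tau$, so there we leave $\alpha_0$ unspecified.

\smallskip\noindent\emph{Step 2: the cores.} On an edge $vw$ with $v$ in a core, put $\varphi=q_v\theta_v+q_w\theta_w$. If $w$ is outside the core then $\varphi=\theta_v$, by spacing and Lemma \ref{lemma:core}. For a constant $\kappa>0$ consider
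\begin{equation}\label{eq:gamma}
\gamma=\kappa\cos\varphi\,\eta+\sin\varphi\,dt\:,\qquad
\gamma\wedge d\gamma=-\kappa\big(d\varphi(R)+\kappa(AB'-BA')\cos^2\varphi\big)\mathrm{vol}\:.
\end{equation}
We use this form on the edges inside a core, on the edges between a core and a gate, and at the beginning of the remaining edges leaving a core, where $R=\partial_v$. In all these cases $d\varphi(R)>0$, so $\gamma\wedge d\gamma<0$ for small $\kappa$. Near each boundary torus of $M_v$ we have $\gamma=\kappa\cos\varphi\,d\theta_w+\sin\varphi\,dt$, up to adding a constant to $\varphi$.

Let $\theta$ be the fibre coordinate of a trivialisation of $M_v$. Given a positively oriented coframe $(a,b)$ on $\Sigma_v$, the form $\gamma=\cos(q_v\theta)\,a+\sin(q_v\theta)\,b$ satisfies $\gamma\wedge d\gamma=-q_v\,d\theta\wedge a\wedge b<0$. To match the boundary values, $(a,b)$ must be the coframe $(\kappa\,d\theta_w,dt)$ rotated by $\varphi-q_v\theta$. By Equations \eqref{eq:section} and \eqref{eq:core}, the total number of turns of this angle along $\partial\Sigma_v$ is
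\[-e_vq_v-\sum_{w\sim v}q_w=n_v-2\:.\]
By the Poincar\'e--Hopf theorem, this is exactly the condition for the coframe to extend over $\Sigma_v$. So $\gamma$ extends over $M_v$.

\smallskip\noindent\emph{Step 3: the outer components.} Let $O$ be an outer component. Put $z=1$ at its upper neighbour and $z=-c$ at the gates below it, and solve $e_vz_v+\sum_{w\sim v}z_w=0$ for $v\in O$. The solution is positive on $O$ for $c=0$, hence also for small $c>0$. By \eqref{eq:curvature} there is a closed form $\alpha_0$ which is $z_v$ times a flat connection form on each $M_v$ with $v\in O$, and is $z_v\,d\theta_v+z_w\,d\theta_w$ on the edges meeting $O$. We set $\gamma=0$ over $O$, and on the edge above $O$ if that edge starts at a gate.

It remains to treat an edge $vw$ going down from a core to $O$, or from $O$ to a gate. The number $\rho=z_w/z_v$ is positive in the first case and negative in the second. On the initial part of the edge, where $R=\partial_v$, we take
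\[\gamma=b(t)\cos\theta_v\,d\theta_w+a(t)\sin\theta_v\,dt\:.\]
Since $\alpha_0$ is closed,
\[\alpha_-\wedge d\alpha_-=-\big(ab+\tau z_v(b'+\rho a)\cos\theta_v\big)\mathrm{vol}\:.\]
Fix $t_0$. Let $a$ vanish on the side of $t_0$ facing $O$ and be positive on the other side, and put $b(t)=-\rho\int_{t_0}^ta$. In both cases $b$ is positive exactly where $a$ is. So $\alpha_-\wedge d\alpha_-=-ab\,\mathrm{vol}\leq0$ near $t_0$, for every $\tau$. Further from $O$ we deform $(a,b)$ through positive pairs to $(1,\kappa)$, and we continue with Equation \eqref{eq:gamma} for $\varphi=\theta_v$.

\smallskip\noindent\emph{Step 4: the gates.} Let $u$ be a gate, $x$ the vertex above it, and $v_1,\dots,v_m$ the core vertices below it. Let $\Sigma$ be $\Sigma_u$ with the non-special holes filled in, and $\partial_0,\dots,\partial_m$ its boundary circles. Choose the fibre coordinate $\theta$ so that the term $e_uf_u$ of Equation \eqref{eq:section} lies over $\partial_0$.

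For some conformal structure, let $H$ be the harmonic function on $\Sigma$ which is $0$ on $\partial_0$ and $1$ on the other circles. Its conjugate differential $\beta$ is closed, and $dH\wedge\beta>0$ away from finitely many interior critical points. The form $\beta$ vanishes on the gradient lines of $H$, and only finitely many of these lines meet a critical point. Choose disjoint closed arcs $I_j\subset\partial_0$ whose gradient lines reach $\partial_j$.

On the collars we use $t=H$ and an angle $s$ constant on gradient lines, so that $\beta=\mu(s)\,ds$ with $\mu>0$. We choose $s$ on $\partial_0$ so that $\cos s\leq0$ on every $I_j$. We choose it on $\partial_j$ so that $\{\cos s\leq0\}$ lies in the interior of the image of $I_j$. We attach the special edges with $s=\theta_x$ on $\partial_0$ and $s=-\theta_{v_j}$ on $\partial_j$. Since $\eps_{v_j}=-1$, at all these boundary tori the previous steps give
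\[R=\partial_s\:,\qquad\Omega=d\theta\wedge dt\:,\qquad\gamma=\kappa\cos s\,d\theta+\sin s\,dt\:,\]
and we take $\alpha_0=\beta$ there. The overall sign of $\gamma$ on these edges causes no trouble, since Step 2 allows any constant phase.

We look for $\alpha_-=\tau\beta+h\,d\theta+g\,dt$, with $g$ supported in the collars. On the collars
\[\alpha_-\wedge d\alpha_-=-\big(\tau\mu\,\partial_th+h\,\partial_sg-g\,\partial_sh\big)\,dt\wedge ds\wedge d\theta\:.\]
Where $g=0$ the form equals $-\tau\,dh\wedge\beta\wedge d\theta$, which is non-positive if $h$ is non-decreasing along the gradient lines.

Let $h_1:\partial_0\to[-\frac\kappa2,\frac\kappa2]$ equal $\frac\kappa2$ outside a compact subset of the interior of $\bigcup I_j$, and $-\frac\kappa2$ at the points whose gradient line ends in $\{\cos s\leq0\}$. By the choice of the angles,
\[\kappa(\cos s-\tfrac12)\leq h_1\ \text{ on }\partial_0\:,\qquad h_1\leq\kappa(\cos s+\tfrac12)\ \text{ on }\partial_j\:,\]
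where $h_1$ is transported along the gradient lines. Moving from $\partial_0$ to $\partial_j$, we proceed as follows.
\begin{enumerate}
\item Keep $g=\sin s$, and take $h=\kappa(\cos s+c(t))$ with $c$ going from $0$ to $-\frac12$. Here $h\,\partial_sg-g\,\partial_sh\geq\frac\kappa2$, so the sign is correct for small $\tau$.
\item Keep $h$ fixed, and cut $g$ off to zero by a non-negative function of $t$.
\item Increase $h$ to $h_1$, and keep it constant along the gradient lines up to the collar of $\partial_j$. It equals $\frac\kappa2$ near the critical points, so it is smooth. Then increase it to $\kappa(\cos s+\frac12)$.
\item Turn $g=\sin s$ back on as in (2), and bring $h$ to $\kappa\cos s$ as in (1).
\end{enumerate}

Let $V\subset\Sigma$ be the open set, away from the collars, where $h$ is locally equal to $\frac\kappa2$. Place the non-special holes in a disc $D$, inside a slightly larger disc $D'\subset V$. Over $D$ the form $\alpha_-$ is a multiple of a flat connection. Over $D$ minus the holes, we replace this connection by one which agrees with it near $\partial D$ and has at each hole the slope $z_w>0$ of Step 3. The total curvature is $-2\pi\sum z_w\leq0$, so the curvature can be chosen non-positive. This completes the definition of $\alpha_-$, with $\alpha_-\wedge d\alpha_-\leq0$.

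Let $H'$ agree with $H$ outside $D'$ and be constant on $D$. On $M_u$ we set
\[\Omega=d\theta\wedge dH'+\omega\:,\]
where $\omega\geq0$ is a $2$-form on the base, supported in $V$. We take $\omega$ large on $D'$ and on a neighbourhood $V_0$ of the critical points; its size is fixed in Step 5. Over $D$ the flow is vertical, so it matches the non-special edges after rescaling $(A,B)$ there. Outside $D'$ we have $\alpha_-\wedge\Omega=(\tau\,dH\wedge\beta+h\,\omega)\wedge d\theta>0$. Over $D'$ positivity holds because $\omega>0$ and $\tau$ is small.

\smallskip\noindent\emph{Step 5: the positive form.} Away from the gates and their special edges, $\alpha_+$ is the form defining $\xi_S$. It is positive on $R$, since on a non-special edge $(a,b)$ stays in the open first quadrant.

At a gate, modify $\beta$ by an exact form to get $\beta'$ with the following properties. It vanishes on $D$, it equals $\beta$ outside $D'$ and the collars, it is a constant multiple of $ds$ near each $\partial_j$, and $dH\wedge\beta'>0$ on the collars. Take a connection form $d\theta+\beta_1$ on $M_u$ with positive curvature and with the slopes $\rho_{uw}$ at the non-special holes. Put
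\[\alpha_+=d\theta+\beta_1+\Lambda\beta'\:.\]
The curvature does not depend on $\Lambda$. For large $\Lambda$ we have $\alpha_+\wedge d\theta\wedge dH>0$ outside $D'\cup V_0$. Taking $\omega$ large on $D'\cup V_0$ then gives $\alpha_+\wedge\Omega>0$ on $M_u$. The constant $\tau$ is chosen after this.

On $\partial_j$ we have $\alpha_+=d\theta+\lambda_j\,ds$, with $\lambda_j$ large for all $j=0,\dots,m$. On the edge above $u$ we take $d\theta_x+\rho(t)\,d\theta_u$, with $\rho$ decreasing from $\rho_{xu}$ to $1/(\lambda_0-e_u)$. We arrange that $\rho<1/|e_u|$ before $R$ starts to turn, so that $\alpha_+(R)=1+B\rho>0$. On the edge from $v_j$ to $u$ we take $-(d\theta_{v_j}+\rho(t)\,d\theta_u)$, with $\rho$ decreasing from $\rho_{v_ju}$ to $-1/\lambda_j$. There $R=-\partial_{v_j}$ and $\alpha_+(R)=1$.

It remains to compare $\ker\alpha_+$ with $\xi_S$. On the union of $M_u$ and the edge above it, $\ker\alpha_+$ is given by a connection with positive curvature. The same holds for $\xi_S$, once we add to this union the initial part of each edge $uv_j$ on which the slope decreases to $-\lambda_j$. The two connections have the same boundary slopes, and on the rest of these edges both structures are $T^2$-invariant with the same rotation. Linear interpolation and Gray's theorem show that the structures are isotopic.
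\end{proof}

\section{Proof of the main results}
\subsection{Fillings and the number of layers}
We first turn the forms of Proposition \ref{prop:pair} into a filling.

\begin{prop}\label{prop:filling}
In the situation of Proposition \ref{prop:pair}, the structure $\xi_S$ is strongly fillable.
\end{prop}
\begin{proof}
The kernel of $\alpha_-$ is a smooth negative confoliation. Since $Y\neq S^1\times S^2$, it can be $C^0$-approximated by a negative contact structure $\xi_-$ \cite[Theorem 2.4.1]{ET}. For a close approximation, $\Omega$ is still non-degenerate on $\xi_-$.

Let $r$ be the coordinate on $[-1,1]$. For small $c>0$ the form $\Omega+c\,d(r\alpha_+)$ is symplectic on $[-1,1]\times Y$. It is non-degenerate on $\ker\alpha_+$ at $r=1$ and on $\xi_-$ at $r=-1$. So this is a weak filling of the disjoint union of $(Y,\xi_S)$ and $(-Y,\xi_-)$. We cap off the second component by \cite{Eliashberg,Etnyre}, and obtain a weak filling of $\xi_S$. As $Y$ is a rational homology sphere, it can be deformed into a strong one \cite{OO}.
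\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:existence}]
Take $\Gamma$ and $\nu$ from Proposition \ref{prop:spaced}. Since $1\leq k\leq\delta(Y)$, Theorem \ref{teo:nemethi} gives $\nu\geq k+1$. So $\Gamma$ has a spaced family of $k+1$ cores. Let $\xi_k$ be the corresponding structure $\xi_S$. It has $k$ disjoint layers, and it is strongly fillable by Proposition \ref{prop:filling}. A symplectic filling has a tame almost-complex structure preserving $\xi_k$, so the remaining claims follow from Lemma \ref{lemma:parity}; a resolution has $b_1=b_2^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The second claim is Proposition \ref{prop:layers}. It gives the upper bound, because fillable structures have $c^+\neq0$. If $\delta(Y)\geq1$, the bound is attained by Theorem \ref{teo:existence}. If $\delta(Y)=0$, it is attained by the Milnor fillable structure.
\end{proof}

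The same argument computes $\delta$. A spaced family of $k+1$ cores gives a fillable structure with $k$ layers, and hence $\delta(Y)\geq k$. Together with Theorem \ref{teo:nemethi}, this shows that the integer $\nu$ of Proposition \ref{prop:spaced} satisfies
\begin{equation}\label{eq:delta}
\delta(Y)=\max\{\nu-1,0\}\:.
\end{equation}

\subsection{Negative twisting and examples}\label{sub:example}
\begin{proof}[Proof of Corollary \ref{cor:equivalence}]
Conditions (1) and (2) are equivalent by Theorem \ref{teo:main}. Condition (1) implies (3) by Theorem \ref{teo:twisting} with $k=1$. If $\delta(Y)\geq1$, then $\xi_1$ has a layer in an edge region. This layer contains a Legendrian fibre with twisting number zero, so (3) fails. Finally, (4) implies (1) by Theorem \ref{teo:nemethi}, and (1) implies (4) by Equation \eqref{eq:delta}.
\end{proof}

We end with the example from the introduction. Let $Y_r$ be $(-1)$-surgery on the connected sum of $r\geq2$ right-handed trefoils. Its graph has a vertex $u$ of weight $-6r-1$, joined to $r$ vertices of weight $-1$, and each of these has two leaves of weights $-2$ and $-3$. The cycle with coefficient two at a $(-1)$-vertex and one at its three neighbours is elliptic. The $r$ resulting cores form a spaced family, with $u$ as the only gate.

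Lowering the $(-1)$-vertices to $-3$ gives a graph with $-e_v\geq n_v$ at every vertex, which is rational. Hence $\delta(Y_r)=r-1$. The integral homology sphere $Y_r$ therefore carries a strongly fillable structure with $r-1$ disjoint half Giroux torsion layers, and none with $r$.

\end{document}
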